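\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathrm{Zer}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tight bounds on equivariant Betti numbers]
{Tight bounds on the equivariant Betti numbers of symmetric real varieties}
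\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a real closed field and let $V\subset\R^k$ be a variety defined by symmetric polynomials of degree at most $d$. We prove that the sum of the Betti numbers of $V/\Sy_k$ is at most
$C^{\min(k,d)}\binom{k+\lfloor d/2\rfloor-1}{k}$. This is optimal for all $k$ and $d$ up to the value of the absolute constant $C$, and it extends to products of symmetric groups. For the zero set of a non-negative polynomial of fixed degree $2m\ge4$ we prove the bound $k^{m-1}/(m-2)!+O(k^{m-2})$, and show that its leading coefficient is optimal up to a factor of $4$. If the zero set is finite, the optimal coefficient is exactly $1/(m-1)!$. The best coefficient known before was $(O(m))^{4m}$. For semi-algebraic sets defined by $s$ symmetric polynomials of fixed degree $d$, we lower the bound $O(s^dk^{\lfloor d/2\rfloor-1})$ of Basu and Riener to $O(s^d+s^{d-1}k^{\lfloor d/2\rfloor-1})$, which is tight for $d\le5$.
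\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Ole{\u\i}nik and Petrovski{\u\i} \cite{OP}, Thom \cite{Thom} and Milnor \cite{Milnor}, the sum of the Betti numbers of a real variety defined in $k$ variables by equations of degree $d$ is at most $(O(d))^k$. A grid of points shows that this is optimal for every $k$ and $d$. Basu and Riener \cite{BR17} discovered that the \emph{equivariant} Betti numbers of a symmetric variety are much smaller: for fixed $d$ they grow polynomially in $k$. They later found the right exponent of $k$ \cite{BR18}. Their upper and lower bounds still differ by a factor $d^{\Theta(d)}$, and for semi-algebraic sets also by a factor which is unbounded for fixed $d\ge4$.

In this paper we prove an equivariant counterpart of the classical bound which is optimal in the same sense, in the whole range of $k$ and $d$. For non-negative polynomials, which are the subject of the main theorem of \cite{BR17}, we also determine the leading coefficient as $k\to\infty$ up to a factor of $4$.

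{\bf Outline of the paper:} After fixing notation and reviewing earlier work, we state our results in \S\ref{sec:main}. Preliminaries are collected in \S\ref{sec:prelim}. In \S\ref{sec:curves} we study a family of curves which carries most of the zeros of a non-negative symmetric polynomial. The theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:open} lists what remains open.

\subsection{Symmetric sets and their Betti numbers}

We fix a real closed field $\R$ and an arbitrary field of coefficients $\F$. For a semi-algebraic set $X$ we write $b_i(X)=\dim_\F \mathrm{H}^i(X,\F)$ and $b(X)=\sum_ib_i(X)$. The real zero set of a polynomial $P$ is $\ZZ(P)$. For a finite set $\PP$ of polynomials, a \emph{$\PP$-semi-algebraic set} is a set defined by a Boolean formula in the signs of the elements of $\PP$. It is \emph{$\PP$-closed} if the formula is \emph{closed}, that is, built from atoms $P\ge0$ and $P\le0$ without negations.

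\begin{notation}\label{not:main}
Let $\kk=(k_1,\dots,k_\omega)$ and $k=\sum_ak_a$. The group $\Sy_\kk=\prod_a\Sy_{k_a}$ acts on $\R^k=\prod_a\R^{k_a}$ by permuting the coordinates within each block. Invariant polynomials are called \emph{symmetric}. For $d\ge2$ we put
\[
m=\lfloor d/2\rfloor,\qquad n_a=\min(k_a,d),\qquad n=\sum_{a=1}^\omega n_a,\qquad M(k,d)=\binom{k+m-1}{k}.
\]
The letter $C$ denotes an absolute constant, not always the same one.
\end{notation}

In characteristic $0$ the $\Sy_\kk$-equivariant cohomology of an invariant set $S$ is the cohomology of $S/\Sy_\kk$ (see \cite{BR17}). We therefore state all bounds for the orbit space. In that form they hold for every $\F$.

\begin{example}[\cite{BR17,BR18}]\label{ex:grid}
The non-negative symmetric polynomial $\sum_{i=1}^k\prod_{j=1}^m(X_i-j)^2$ has degree at most $d$. Its zero set $\{1,\dots,m\}^k$ consists of $\prod_aM(k_a,d)$ orbits. For one block and fixed $m\ge2$ this number is $k^{m-1}/(m-1)!+O(k^{m-2})$.
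\end{example}

\subsection{Previous results}

We describe the case of one block. Let $P$ be non-negative of degree at most $d$, with $V=\ZZ(P)$ invariant. The main theorem of \cite{BR17} gives
\[
b(V/\Sy_k)\le k^{2d}(O(d))^{2d+1}\qquad(k\ge2d).
\]
For fixed $d$ and a set $\PP$ of $s$ symmetric polynomials of degree at most $d$, the same paper proves the bound $s^{5d-1}(O(k))^{4d-1}$ for $\PP$-closed sets, and $s^{5d}k^{O(d)}$ for all $\PP$-semi-algebraic sets. The proofs use equivariant Morse theory.

In \cite[Theorem 6]{BR18}, Basu and Riener used the geometry of the Vandermonde map instead. They proved that every $\PP$-closed set $S$ satisfies
\begin{equation}\label{eq:BR18}
b(S/\Sy_k)\le(O(sd^2))^d\,k^{m-1}\qquad(k\ge d),
\end{equation}
and observed that neither the exponent of $s$ nor that of $k$ can be lowered. To our knowledge \eqref{eq:BR18} is the best bound in the literature; see also the survey \cite{RV}. For varieties it exceeds the count in Example~\ref{ex:grid} by a factor $d^{(5/2+o(1))d}$.

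\section{Main results and outline of proofs}\label{sec:main}

\subsection{Bounds on equivariant Betti numbers}

Our first theorem holds with no relation between $\kk$ and $d$.

\begin{theorem}\label{thm:variety}
Let $V\subset\R^k$ be either the zero set of any number of symmetric polynomials of degree at most $d$, or an $\Sy_\kk$-invariant set of the form $\ZZ(P)$ with $P$ non-negative of degree at most $d$. Then
\[
b(V/\Sy_\kk)\le C^n\prod_{a=1}^\omega M(k_a,d).
\]
\end{theorem}

By Example~\ref{ex:grid}, only the value of $C$ can be improved. For $\kk=(1,\dots,1)$ we recover the classical bound $(O(d))^k$. For one block and $k\ge d$ we get $(O(k/d))^{m-1}$, up to an absolute constant factor.

For a non-negative polynomial in many variables, the exponential factor can be replaced by a linear one, and a linear factor is necessary.

\begin{theorem}\label{thm:constant}
Fix $m\ge2$, and consider the $\Sy_k$-invariant sets $V=\ZZ(P)\subset\R^k$ with $P$ non-negative of degree at most $2m$. The following hold, with implied constants depending only on $m$.
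\begin{enumerate}[A.]
\item Every such $V$ satisfies
\[
b(V/\Sy_k)\le(m-1)\,\frac{k^{m-1}}{(m-1)!}+O(k^{m-2}).
\]
\item For every $k$ there is such a $V$ with
\[
b(V/\Sy_k)\ge\frac{\lfloor m/2\rfloor}{2}\,\frac{k^{m-1}}{(m-1)!}-O(k^{m-2}).
\]
\item If $V$ is finite, then it has at most $\dfrac{k^{m-1}}{(m-1)!}+O(k^{m-2})$ orbits.
\end{enumerate}
\end{theorem}

The leading coefficients in Parts A and B differ by a factor of at most $4$. Part C says that the grid of Example~\ref{ex:grid} is asymptotically extremal among finite zero sets. Part B shows that for $m\ge6$ it is not extremal among all zero sets.

We now turn to semi-algebraic sets.

\begin{notation}
Let $\sigma\ge1$. For $k\le d$ we put $U_\sigma(k,d)=L_\sigma(k,d)=\sigma^kM(k,d)$. For $k>d$ we put
\[
U_\sigma(k,d)=\sigma^d+\sigma^{d-1}M(k,d),\qquad
L_\sigma(k,d)=\sigma^d+\sigma^{d-m+1}M(k,d).
\]
\end{notation}

\begin{theorem}\label{thm:sa}
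Let $\PP$ be a set of $s\ge1$ symmetric polynomials of degree at most $d$, and let $\sigma=1+s/n$. Every $\PP$-closed set $S$ satisfies
\[
b(S/\Sy_\kk)\le C^n\prod_{a=1}^\omega U_\sigma(k_a,d).
\]
The same bound with $\sigma=s$ holds for every $\PP$-semi-algebraic set $S$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $\kk$, $d\ge2$ and $s\ge1$ there are a set $\PP$ of at most $s$ symmetric polynomials of degree at most $d$ and a $\PP$-closed set $S$ with
\[
b_0(S/\Sy_\kk)\ge C^{-n}\prod_{a=1}^\omega L_\sigma(k_a,d),\qquad\sigma=1+s/n.
\]
\end{theorem}

\begin{remark}[Tightness]
For one block and fixed $d$, Theorem~\ref{thm:sa} gives
\[
b(S/\Sy_k)=O(s^d+s^{d-1}k^{m-1}).
\]
So for $d\ge4$ the two exponents in \eqref{eq:BR18} are never attained together. For $\PP$-closed sets, Theorems~\ref{thm:sa} and~\ref{thm:lower} agree up to a factor $2^{O(n)}$ if $d\le5$, if $s=O(n)$, or if $k_a=O(d)$ for all $a$. For $d\ge6$, with $s$ and $k$ both large, a gap remains.
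\end{remark}

\subsection{An application in a non-equivariant setting}

\begin{corollary}\label{cor:proj}
Let $P\in\R[Y_1,\dots,Y_N,X]$ be non-negative of degree at most $d$, with $V=\ZZ(P)$ bounded. Let $\pi:\R^{N+1}\to\R^N$ be the projection along $X$. Then
\[
b(\pi(V))\le\bigl(Cd\,(1+d/N)\bigr)^N.
\]
\end{corollary}

The earlier bounds are $(O(d))^{2N}$ \cite{GVZ} and $N^{2d}(O(d))^{N+2d+1}$ \cite{BR17}. Corollary~\ref{cor:proj} gives the optimal order $(O(d))^N$ throughout the range $d=O(N)$.

\subsection{Outline of the proofs of the main theorems}

As in \cite{BR18}, we replace $S/\Sy_k$ by its image under the first $d$ power sums. The Mayer--Vietoris sequence splits its Betti numbers into a term which does not involve $k$ and a term supported on faces of the Weyl chamber of dimension at most $d-1$. This saves a factor of $s$. We then treat all faces with the same multiset of multiplicities at once, in weighted coordinates of the kind used in \cite{FLSSV} to compute critical points. This gives the right dependence on $d$.

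For Theorem~\ref{thm:constant} we complete the square, writing $P=c\sum_if(X_i)^2+G$. Here $G$ and the coefficients of $f$ depend only on the first $m$ power sums. We then let the multiplicities of the coordinates vary as \emph{real} parameters. Sard's theorem shows that for almost all integer multiplicities the zeros of $P$ lie on a smooth curve cut out by equations of degrees $1,\dots,m-1$. If $G\ne0$, the zeros satisfy one more equation, of degree $m$, and this leads to Part C. If $G=0$, they fill the real part of the curve. For Part B we construct such curves with many real crossings of the walls of the Weyl chambers.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Transfer and topological inequalities}

Let $\W_k=\{x_1\le\dots\le x_k\}$ and $\W=\prod_a\W_{k_a}$, so that $S/\Sy_\kk\cong S\cap\W$. Once $\kk$, $d$, $s$ and the formula are fixed, the sets $S\cap\W$ in each of our statements form a semi-algebraic family defined over $\mathbb{Q}$. By Hardt's triviality theorem and the Tarski--Seidenberg principle \cite{BPRbook}, the same Betti numbers occur over every real closed field. We assume from now on that $\R=\RR$.

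For a locally closed semi-algebraic set $X$, let $b_c(X)$ be the total dimension of its cohomology with compact supports. It is additive over connected components and equals $b(X)$ for compact $X$. We use three standard facts about semi-algebraic sets.
\begin{enumerate}[(T1)]
\item If $Y$ is closed in a locally closed set $X$, then each of $b_c(X)$, $b_c(Y)$, $b_c(X\setminus Y)$ is at most the sum of the other two.
\item If $X,Y$ are compact, then $b(X)+b(Y)\le b(X\cup Y)+b(X\cap Y)$.
\item If $h:X\to[0,\infty)$ is continuous and semi-algebraic and $R$ is large, then $\{h\le R\}$ is a deformation retract of $X$, and $\{h<R\}$ is homeomorphic to $X$.
\end{enumerate}

\subsection{A weighted bound}

Let $X\subset\RR^N$ be the intersection of a variety of dimension at most $\ell\le N$ with a set defined by a closed formula in $s$ polynomials. If all the polynomials involved have degree at most $D$, then Basu, Pollack and Roy \cite{BPR05} proved that
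\begin{equation}\label{eq:BPR}
b(X)\le\sum_{i=0}^{\ell}\sum_{j=0}^{\ell-i}\binom sj6^jD(2D-1)^{N-1}.
\end{equation}
Their proof rests on the Mayer--Vietoris sequence and the classical bound, and is valid for every $\F$. The familiar device of substituting Chebyshev polynomials turns \eqref{eq:BPR} into a weighted bound.

\begin{lemma}\label{lem:weighted}
Give the variables positive integer weights $w_1,\dots,w_N\le D$. Let $X$ be as above, with all the polynomials of weighted degree at most $D$. Then, for every $\sigma\ge1$,
\[
b_c(X)\le C^Ne^{s/\sigma}\sigma^\ell\,\frac{D^N}{w_1\cdots w_N}.
\]
\end{lemma}

\begin{proof}
Let $B=[-R,R]^N$ with $R$ large, and let $B^\circ$ be its interior. Put $\Theta(y)=(RT_{w_1}(y_1),\dots,RT_{w_N}(y_N))$, where $T_w(\cos\theta)=\cos w\theta$. Then $\Theta^{-1}(B^\circ)$ consists of $w_1\cdots w_N$ open boxes, each mapped homeomorphically onto $B^\circ$. By (T3) and (T1),
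\[
w_1\cdots w_N\,b_c(X)=b_c(\Theta^{-1}(X\cap B^\circ))\le b(\Theta^{-1}(X\cap B))+b(\Theta^{-1}(X\cap\partial B)).
\]
The map $\Theta$ has finite fibers and turns polynomials of weighted degree at most $D$ into polynomials of degree at most $D$. So \eqref{eq:BPR} applies to the last two sets, with $s+2N$ polynomials. Finally,
\[
\sum_{j\le\ell}\binom{s+2N}{j}\le\sigma^\ell(1+1/\sigma)^{s+2N}\le\sigma^\ell e^{s/\sigma+2N}.\qedhere
\]
\end{proof}

\subsection{The Vandermonde map}

Let $p_j=\sum_iX_i^j$ and $\psi=(p_1,\dots,p_{\min(k,d)})$. The map $\psi$ is proper, so $\Pi=\psi(\RR^k)=\psi(\W_k)$ is closed. For $k\le d$ it is injective on $\W_k$. In general, the non-empty fibers of $\psi|_{\W_k}$ are contractible, by the theorem of Arnold, Givental and Kostov (\cite{Arnold,Givental}, \cite[Theorem 1.1]{Kostov}).

For several blocks we also write $\psi:\RR^k\to\RR^n$ for the product of these maps, and $\prod_a\Pi_a$ for its image. We give weight $j$ to each coordinate of $\RR^n$ which corresponds to a $j$-th power sum. A symmetric polynomial of degree at most $d$ is then the pullback under $\psi$ of a polynomial of weighted degree at most $d$. As observed in \cite{BR18}, the Vietoris--Begle theorem gives, for semi-algebraic $\widetilde S\subset\RR^n$,
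\begin{equation}\label{eq:VB}
\mathrm{H}^*\bigl(\psi^{-1}(\widetilde S)/\Sy_\kk,\F\bigr)\cong\mathrm{H}^*\Bigl(\widetilde S\cap\prod_a\Pi_a,\F\Bigr).
\end{equation}

The relatively open faces $\W_\lambda$ of $\W_k$ are indexed by the compositions $\lambda$ of $k$, which list the multiplicities of the distinct coordinates in order. The next lemma goes back to Arnold \cite{Arnold} and Meguerditchian \cite{Meg}; see also \cite{ABDR,LS}. We include a short proof of the form we need.

\begin{lemma}\label{lem:boundary}
Let $k>d\ge2$. There is a closed union of faces $\Gamma\subset\W_k$ with the following properties.
\begin{enumerate}[(a)]
\item If $\W_\lambda\subset\Gamma$, then $\lambda$ has at most $d-1$ parts, and at most $m$ of them exceed $1$.
\item $\psi$ is injective on $\Gamma$.
\item $\partial\Pi\subset\psi(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $i$ an \emph{ascent} of $x\in\W_k$ if $x_i<x_{i+1}$. A \emph{chain} for $x$ is a sequence of integers $0<v_1<\dots<v_d<k$ in which all terms of even index, or all terms of odd index, are ascents. Let $\Gamma$ be the set of points without a chain. It is a closed union of faces.

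(a) Any $d-1$ ascents form a chain together with any further element of $\{1,\dots,k-1\}$. If $m+1$ parts exceed $1$, choose a non-ascent inside each of them and an ascent between any two consecutive ones. The first $d$ of these $2m+1$ indices form a chain.

(b) Suppose that $x\ne x'$ are in $\W_k$ and $\psi(x)=\psi(x')$. Let $N(t)=\card\{i:x_i\le t\}$, and define $N'$ likewise from $x'$. Integration by parts shows that the non-zero step function $N-N'$ is orthogonal to all polynomials of degree less than $d$. Hence it takes non-zero values of alternating signs at some points $t_1<\dots<t_{d+1}$. Put $v_j=\max(N(t_j),N'(t_j))$. Since $N$ and $N'$ are monotone, $0<v_1<\dots<v_{d+1}\le k$. Every other term of $v_1,\dots,v_d$ is a value of $N$, hence an ascent of $x$. Thus $x\notin\Gamma$.

(c) The points of $\Pi$ which are nearest to some $z\notin\Pi$ are dense in $\partial\Pi$, and $\psi(\Gamma)$ is closed. So it suffices to show that $x\in\Gamma$ whenever $x\in\W_k$ minimizes $|\psi(x)-z|^2$ on $\RR^k$. Let $g(t)=\sum_{j=1}^d(p_j(x)-z_j)t^j$, so that $g'$ is non-zero of degree less than $d$. Minimality gives $g'(x_i)=0$ for all $i$. If $x_i=x_{i+1}$, then moving these two coordinates to $x_i\pm\eps$ gives $g''(x_i)\ge0$.

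Suppose that $x$ has a chain. Cut the sequence $x_1,\dots,x_k$ after each position $v_j$ in the parity class consisting of ascents. The resulting pieces span disjoint intervals. The other terms of the chain, say $r$ in number, lie in $r$ consecutive pieces, each with at least two entries. There are $d+1-2r$ further pieces at the ends.

In the interval spanned by each of the $r$ pieces, $g'$ has either at least two zeros, counted with multiplicity, or just one simple zero, with $g''>0$. Between two simple zeros with $g''>0$ the number of zeros of $g'$ is odd. Hence $g'$ has at least $2r-1$ zeros in the convex hull of the $r$ pieces. Each further piece contains another zero. This makes $d$ zeros, a contradiction.
\end{proof}

\section{A family of curves}\label{sec:curves}

In this section $m\ge2$ is fixed, $k>2m$, and implied constants depend only on $m$.

\begin{notation}
Let $H=\{\lambda\in\RR^m:\sum_i\lambda_i=k\}$. It contains the $\binom{k-1}{m-1}$ compositions of $k$ with $m$ parts. A property holds for \emph{almost all} $\lambda$ if it fails for only $O(k^{m-2})$ of these compositions.

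Let $\Omega\subset\CC^m$ be the complement of the \emph{walls} $y_i=y_j$. Put
\[
u_j(\lambda,y)=\sum_{i=1}^m\lambda_iy_i^j,\qquad u=(u_1,\dots,u_m).
\]
For an invariant set $V\subset\RR^k$ and a composition $\lambda\in H$, let $V_\lambda$ be the set of real $y\in\Omega$ such that the point with $\lambda_i$ coordinates equal to $y_i$, for each $i$, belongs to $V$.
\end{notation}

\begin{remark}\label{rem:almost}
Suppose that a subset of $H$ has empty interior and is defined by a first-order formula of size and degrees $O(1)$, with arbitrary real coefficients. By quantifier elimination it lies in the zero set of a non-zero polynomial on $H$ of degree $O(1)$. Hence almost all $\lambda$ avoid it.
\end{remark}

\begin{lemma}\label{lem:count}
Let $V$ be the zero set of a symmetric polynomial of degree at most $2m$, and suppose that each point of $V$ has at most $m$ distinct coordinates. For large $R$ put $V_\lambda^R=V_\lambda\cap\{u_2\le R\}$. Then
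\[
b(V/\Sy_k)=\frac1{m!}\sum_\lambda b_c(V_\lambda^R)+O(k^{m-2}),
\]
where the sum is over the compositions in $H$, and each term is $O(1)$.
\end{lemma}

\begin{proof}
By (T3), $b(V/\Sy_k)=b(X)$ for the compact set $X=V\cap\W_k\cap\{p_2\le R\}$. Each $V_\lambda^R$, and the part of $X$ in each face, is described by $O(1)$ polynomials of degree $O(1)$ in at most $m$ variables. So each of these sets has $b_c=O(1)$. The closed subset $X'\subset X$ of points with fewer than $m$ distinct coordinates meets $O(k^{m-2})$ faces. By (T1), $b(X)=b_c(X\setminus X')+O(k^{m-2})$. The disjoint union of the $V_\lambda^R$ consists of $m!$ copies of $X\setminus X'$, one for each ordering of $y_1,\dots,y_m$.
\end{proof}

\begin{definition}
A polynomial $f(t;u)=t^m+\sum_{j=1}^ma_j(u)t^{m-j}$ is \emph{admissible} if each $a_j\in\RR[u_1,\dots,u_m]$ has weighted degree at most $j$, where $u_i$ has weight $i$, and
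\begin{equation}\label{eq:norm}
u_m+\sum_{j=1}^{m-1}a_j(u)u_{m-j}+k\,a_m(u)=0.
\end{equation}
For admissible $f$ we put
\[
\Cu_\lambda=\Bigl\{y\in\Omega:\ f(t;u(\lambda,y))=\prod_{i=1}^m(t-y_i)\Bigr\}.
\]
\end{definition}

Condition \eqref{eq:norm} only determines $a_m$ from $a_1,\dots,a_{m-1}$. It implies that $\sum_i\lambda_if(y_i;u(\lambda,y))=0$. Therefore, if $f(t;u(\lambda,y))-\prod_i(t-y_i)$ is constant in $t$, it is zero. So $\Cu_\lambda$ is the common zero set in $\Omega$ of
\[
E_j=(-1)^je_j(y)-a_j(u(\lambda,y)),\qquad1\le j\le m-1,
\]
where $e_j$ is the $j$-th elementary symmetric polynomial. The degree of $E_j$ in $y$ is at most $j$.

\begin{lemma}\label{lem:generic}
Let $f$ be admissible, and let $Z\subset\CC^m$ be a variety defined by polynomials of degree $O(1)$. For almost all $\lambda$ the following hold.
\begin{enumerate}[(a)]
\item The differentials of $E_1,\dots,E_{m-1}$ with respect to $y$ are independent at every point of $\Cu_\lambda$. So $\Cu_\lambda$ is a smooth curve, possibly empty.
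\item The set $\{y\in\Cu_\lambda:u(\lambda,y)\in Z\}$ is finite if $\dim Z\le m-1$, and empty if $\dim Z\le m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\CC$ be the complexification of $H$, and let $\Cu\subset H_\CC\times\Omega$ be the common zero set of the $E_j$. Since Vandermonde matrices are invertible, $(y,u_1,\dots,u_{m-1})$ is a coordinate system on $H_\CC\times\Omega$. In these coordinates $a_1,\dots,a_{m-1}$ do not depend on $y$, while $e_1,\dots,e_{m-1}$ have independent differentials on $\Omega$. So the $E_j$ have independent differentials, and $\Cu$ is smooth. Property (a) holds exactly at the regular values of the projection $\Cu\to H_\CC$.

The map $u:\Cu\to\CC^m$ has finite fibers, because $u$ determines $y$ up to order, and $(y,u)$ determines $\lambda$. So $u^{-1}(Z)$ has dimension at most $\dim Z$, while $\dim H_\CC=m-1$.

By Sard's theorem and the theorem on the dimension of fibers, (a) and (b) hold outside a proper subvariety of $H_\CC$. Now apply Remark~\ref{rem:almost} to the set of $\lambda\in H$ at which they fail.
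\end{proof}

When (a) holds, each connected component of the real part $\Cu_\lambda(\RR)$ is a circle or an \emph{arc}, that is, homeomorphic to an open interval.

\begin{lemma}\label{lem:curve}
If (a) holds, then the number of arcs of $\Cu_\lambda(\RR)$ plus twice the number of its circles is at most $(m-1)\,m!$.
\end{lemma}

\begin{proof}
By the B\'ezout inequality, the projective closure of $\Cu_\lambda$ has degree at most $(m-1)!$. The curve $\Cu_\lambda$ is obtained from the normalization of this closure by removing the points over the walls and over the hyperplane at infinity. There are at most $\bigl(\binom m2+1\bigr)(m-1)!$ such points. The real part of the normalization is a disjoint union of circles, so the same number bounds the number of arcs.

Choose a real linear form $h$ which is non-constant on each irreducible component of $\Cu_\lambda$. Its critical points on $\Cu_\lambda$ are isolated common zeros of the $E_j$ and the Jacobian determinant of $(E_1,\dots,E_{m-1},h)$. This determinant has degree at most $\binom{m-1}2$, so there are at most $\binom{m-1}2(m-1)!$ critical points. Each circle contains at least two. Finally,
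\[
\binom m2+1+\binom{m-1}2=(m-1)^2+1\le m(m-1).\qedhere
\]
\end{proof}

The next proposition shows that Lemma~\ref{lem:curve} is sharp up to a constant factor, for almost all $\lambda$ at once.

\begin{proposition}\label{prop:many}
Let $m\ge3$ and $r=\lfloor m/2\rfloor$. There is an admissible $f$ such that, for almost all $\lambda$, the curve $\Cu_\lambda(\RR)$ is smooth and bounded and has at least $r\,m!/2$ arcs.
\end{proposition}

\begin{proof}
Put
\[
\rho(t)=\prod_{\tau=1}^{m-r}(t-\tau),\qquad
F_0(t)=\rho(t)\prod_{\tau=1}^r(t-\tau),\qquad
K(t,t')=\rho(t')\,\frac{\rho(t)-\rho(t')}{t-t'}.
\]
The polynomial $F_0$ has degree $m$. It has $r$ double roots, and one simple root if $m$ is odd. The polynomial $K$ has total degree $2(m-r)-1\le m$, and degree less than $m$ in $t$. Let
\[
F(t)=F_0(t)+\eps\sum_{l=1}^m\lambda_lK(t,y_l)+\eps^2\eta\,t.
\]
Then $F$ is monic, and its coefficient of $t^{m-j}$ is an affine function of $u_1,\dots,u_j$. Let $f$ be the admissible polynomial which differs from $F$ only in the constant term. We choose first $\eta>0$ and then $\eps>0$ small enough for the arguments below to apply to each of the finitely many compositions $\lambda$.

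On $\Cu_\lambda(\RR)$ the equations $E_1=E_2=0$ give
$|y|^2=e_1^2-2e_2\le A+A\eps(1+|y|^2)$, with $A$ independent of $y$ and of $\eps\le1$. So $\Cu_\lambda(\RR)$ is bounded for small $\eps$.

Almost all $\lambda$ have pairwise distinct parts. Fix such a $\lambda$ and a wall $y_i=y_j$. We claim that there are at least $r(m-2)!$ points, lying on this wall and on no other, which $\Cu_\lambda(\RR)$ approaches from both sides of the wall.

Let $y^0\in\RR^m$ list the roots of $F_0$ with multiplicity, in such a way that $y_i^0=y_j^0$. Call this common value $\tau_0$. There are $r(m-2)!/2^{r-1}$ such lists. We look for $y=y^0+\eps\xi$ and $\gamma\in\RR$ with
\begin{equation}\label{eq:split}
F(t)-\eps^2\gamma=\prod_{l=1}^m(t-y_l).
\end{equation}
Any such $y$ is a common zero of $E_1,\dots,E_{m-1}$. For a root $\tau$ of $F_0$ of multiplicity $e$, put
\[
\varphi_\tau(z)=\eps^{-e}\bigl(F(\tau+\eps z)-\eps^2\gamma\bigr).
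\]
Each $\rho(y_l)$ is divisible by $\eps$, so $\varphi_\tau$ is a polynomial in $z,\xi,\gamma,\eps$. For bounded $\xi$ and small $\eps>0$, equation \eqref{eq:split} holds as soon as each $\varphi_\tau$ is divisible by $\prod_{l:\,y_l^0=\tau}(z-\xi_l)$. The vanishing of the remainders is a system of $m$ polynomial equations in the $m+1$ unknowns $(\xi,\gamma)$. We add the equation $\xi_i-\xi_j=\theta$, with a new parameter $\theta$.

Let us solve this system for $\eps=0$. The divided difference of $\rho$ vanishes at any two distinct roots of $\rho$. Hence, for a double root $\tau=y_l^0=y_{l'}^0$,
\[
\varphi_\tau(z)=\tfrac12F_0''(\tau)z^2+\rho'(\tau)^2(\lambda_l\xi_l+\lambda_{l'}\xi_{l'})+\eta\tau-\gamma,
\]
and the corresponding equations are
\begin{equation}\label{eq:local}
\xi_{l'}=-\xi_l,\qquad
\tfrac12F_0''(\tau)\,\xi_l^2+\rho'(\tau)^2(\lambda_l-\lambda_{l'})\,\xi_l=\gamma-\eta\tau.
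\end{equation}
For a simple root $\tau=y_l^0$ we have $\varphi_\tau(z)=F_0'(\tau)z$, and the equation is $\xi_l=0$.

Take $\theta=0$. The equations for $\tau_0$ give $\xi_i=\xi_j=0$ and $\gamma=\eta\tau_0$. For each of the other $r-1$ double roots, both coefficients on the left of the quadratic equation in \eqref{eq:local} are non-zero. Its right side $\eta(\tau_0-\tau)$ is small and non-zero. So it has two simple, real, non-zero roots. We obtain $2^{r-1}$ real solutions. They are non-degenerate, since we solved for the unknowns one after another, each time at a simple root.

By the implicit function theorem these solutions persist for small $(\eps,\theta)$. Fix a small $\eps>0$. Each solution gives a path $\theta\mapsto y$, which lies in $\Cu_\lambda(\RR)$ for small $\theta\ne0$, and which at $\theta=0$ crosses the wall $y_i=y_j$ and no other. Distinct choices of $y^0$ and of the solution give distinct crossing points. This proves the claim.

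For almost all $\lambda$ the curve is also smooth, by Lemma~\ref{lem:generic}. Each crossing point is then the limit of two ends of arcs, and each arc has only two ends. So there are at least $\binom m2r(m-2)!=r\,m!/2$ arcs.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sa}}

The bound for $\PP$-closed sets is contained in the next proposition. We allow weighted degree $2d$ for later use.

\begin{proposition}\label{prop:closed}
Let $\widetilde S\subset\RR^n$ be defined by a closed formula in $s$ polynomials of weighted degree at most $2d$. Let $S=\psi^{-1}(\widetilde S)$ and $\sigma=1+s/n$. Then $b(S/\Sy_\kk)\le C^n\prod_aU_\sigma(k_a,d)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to faces.} Let $Y=\widetilde S\cap[-R,R]^n$ with $R$ large. By \eqref{eq:VB} and (T3), $b(S/\Sy_\kk)=b(Y\cap\prod_a\Pi_a)$. If $k_a>d$, let $\Gamma_a$ be given by Lemma~\ref{lem:boundary}. Otherwise let $\Gamma_a=\W_{k_a}$.

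If $k_a>d$, then $\Pi_a$ and $(\RR^d\setminus\Pi_a)\cup\psi(\Gamma_a)$ are closed sets with union $\RR^d$ and intersection $\psi(\Gamma_a)$. Applying (T2) to each such block in turn, we get
\begin{equation}\label{eq:MV}
b(S/\Sy_\kk)\le\sum_{I\subset\{a:\,k_a>d\}}b(Y_I),\qquad
Y_I=Y\cap\Bigl(\prod_{a\in I}\RR^d\times\prod_{a\notin I}\psi(\Gamma_a)\Bigr).
\end{equation}
The set $Y_I$ is homeomorphic to its preimage in $\prod_{a\in I}\RR^d\times\prod_{a\notin I}\Gamma_a$.

For $k_a>d$, let $\Lambda_a$ be the set of compositions of $k_a$ with at most $d-1$ parts, at most $m$ of which exceed $1$. For $k_a\le d$, let $\Lambda_a$ be the set of all compositions of $k_a$. For $\boldsymbol\lambda\in\prod_{a\notin I}\Lambda_a$, let $Y_{I,\boldsymbol\lambda}$ be the preimage of $Y$ in $\prod_{a\in I}\RR^d\times\prod_{a\notin I}\W_{\lambda^{(a)}}$. Filtering by the dimension of the faces and using (T1) gives
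\begin{equation}\label{eq:faces}
b(Y_I)\le\sum_{\boldsymbol\lambda}b_c(Y_{I,\boldsymbol\lambda}).
\end{equation}

\emph{Step 2: grouping the faces.} Each $\Lambda_a$ is stable under reordering of parts. Consider a partition $\mu\in\Lambda_a$ with $\ell\le n_a$ parts, $c_v$ of which equal $v$. Let $Z_\mu\subset\RR^{3\ell-1}$ be the variety of tuples of real univariate polynomials $((h_v)_v,A,B)$ such that $h_v$ is monic of degree $c_v$, $\deg A\le\ell-2$, $\deg B\le\ell-1$, and
\begin{equation}\label{eq:bezout}
Ah+Bh'=1,\qquad\text{where }h=\prod_vh_v.
\end{equation}
Forgetting $A$ and $B$ maps $Z_\mu$ homeomorphically onto the open subset of $\RR^\ell$ on which $h$ is squarefree. So $\dim Z_\mu=\ell$, and the locus where all roots of $h$ are real is open and closed in $Z_\mu$. This locus is homeomorphic to the disjoint union of the faces $\W_\lambda$ over all reorderings $\lambda$ of $\mu$: the roots of $h_v$ are the coordinates of multiplicity $v$.

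Give weight $j$ to the coefficient of $t^{c_v-j}$ in $h_v$, and weight $d$ to the coefficients of $A$ and $B$. The equations \eqref{eq:bezout} have weighted degree at most $2d$. By Newton's identities, $p_j$ becomes a polynomial of weighted degree $j$ in the coefficients of the $h_v$.

Now fix such a partition $\mu_a$ for each $a\notin I$, with data $\ell_a$ and $c_{a,v}$. Consider the terms of \eqref{eq:faces} in which each $\lambda^{(a)}$ is a reordering of $\mu_a$. The disjoint union of the corresponding sets is open and closed in a subset of $\prod_{a\in I}\RR^d\times\prod_{a\notin I}Z_{\mu_a}$ defined by a closed formula in $s+2n$ polynomials of weighted degree at most $2d$. There are at most $3n$ variables, and $(s+2n)/\sigma\le3n$. By Lemma~\ref{lem:weighted}, these terms add up to at most
\begin{equation}\label{eq:group}
C^n\prod_{a\in I}\frac{(\sigma d)^d}{d!}\ \prod_{a\notin I}\frac{(\sigma d)^{\ell_a}}{\prod_vc_{a,v}!}.
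\end{equation}

\emph{Step 3: summation.} The partition $\mu$ has $\ell!/\prod_vc_v!$ reorderings. So summing the factor for $a\notin I$ in \eqref{eq:group} over $\mu_a$ gives
\[
\Sigma_a=\sum_{\lambda\in\Lambda_a}\frac{(\sigma d)^{\ell(\lambda)}}{\ell(\lambda)!},
\]
where $\ell(\lambda)$ is the number of parts of $\lambda$.

Suppose that $k_a\le d$. Since $d\le3m$ and $M(k_a,d)\ge m^{k_a}/k_a!$, we have
\[
\Sigma_a\le2^{k_a}(\sigma d)^{k_a}/k_a!\le(6\sigma)^{k_a}M(k_a,d).
\]

Suppose that $k_a>d$. There are fewer than $2^d$ choices for the length of $\lambda$ together with the positions of the parts exceeding $1$. These parts are then at most $m$ numbers with a prescribed sum, which is at most $k_a$. Hence $\card(\Lambda_a)\le2^dM(k_a,d)$, and $\Sigma_a\le(2e)^d\sigma^{d-1}M(k_a,d)$.

Finally, $(\sigma d)^d/d!\le(e\sigma)^d$. Summing over $I$ in \eqref{eq:MV} completes the proof.
\end{proof}

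For arbitrary sets we use a theorem of Gabrielov and Vorobjov \cite[Lemma 1.9 and Theorem 1.10]{GV}. Let $X\subset\RR^k$ be defined by a Boolean formula in the signs of continuous semi-algebraic functions $h_1,\dots,h_s$, and let $n\ge1$. Then there are $\eps_i,\delta_i>0$ and sets $X_i$, for $0\le i\le n$, with $X_i$ defined by a closed formula in the functions $h_j\pm\eps_i$ and $h_j\pm\delta_i$, such that
\[
T=\bigcup_{i=0}^n\bigl(X_i\cap\{|x|^2\le1/\delta_i\}\bigr)
\]
satisfies $b_q(X)\le b_q(T)$ for all $q\le n$.

Let $S$ be $\PP$-semi-algebraic, and let $\pr:\RR^k\to\W$ be the nearest point projection onto the convex cone $\W$. Apply the theorem to $X=\pr^{-1}(S\cap\W)$ and the functions $P\circ\pr$, for $P\in\PP$. Along the segment from $x$ to $\pr(x)$, the map $\pr$ is constant and the norm does not increase. So $X$ deformation retracts to $S\cap\W$, and $T$ to $T\cap\W$.

The set $T\cap\W$ is the orbit space of a set defined by a closed formula in $(n+1)(4s+1)$ symmetric polynomials of degree at most $d$. Proposition~\ref{prop:closed} applies to it with $\sigma\le11s$. Since $b_q(S/\Sy_\kk)=0$ for $q>n$ by \eqref{eq:VB}, Theorem~\ref{thm:sa} follows.\qed

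\subsection{Proofs of Theorem \ref{thm:variety} and Corollary \ref{cor:proj}}

\begin{proof}[Proof of Theorem \ref{thm:variety}]
If $P$ is non-negative with invariant zero set, then, as in \cite{BR17}, the sum of its translates under $\Sy_\kk$ is symmetric and non-negative, with the same zeros. So in both cases $V=\psi^{-1}(\widetilde V)$, where $\widetilde V\subset\RR^n$ is defined by equations of weighted degree at most $d$. Any $n+1$ generic linear combinations of these equations define $\widetilde V$, because each new one lowers the dimension of the set of common zeros outside $\widetilde V$. Apply Proposition~\ref{prop:closed} with $s=n+1$, so that $\sigma\le3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
The spectral sequence of \cite[\S5.4]{BR17} gives $b(\pi(V))\le\sum_{j=1}^Nb(V_j/\Sy_j)$, where $V_j\subset\RR^{N+j}$ is the zero set of $\sum_{i=1}^jP(Y,X_i)$. By Theorem~\ref{thm:variety} with $\kk=(1,\dots,1,j)$, each term is at most $C^Nm^NM(N,d)$. Moreover $M(N,d)\le(e(1+d/N))^N$.
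\end{proof}

\subsection{Proof of Theorem \ref{thm:constant}}

\begin{proof}[Proof of Parts A and C]
We may assume that $k>2m$ and, as above, that $P$ is symmetric. Write $P=\widetilde P(p_1,\dots,p_{2m})$, where $\widetilde P\in\RR[Z_1,\dots,Z_{2m}]$ has weighted degree at most $2m$. The coefficient $c$ of $Z_{2m}$ is a constant. If $c=0$, then Proposition~\ref{prop:closed} with $d=2m-1$ gives $b(V/\Sy_k)=O(k^{m-2})$. So assume that $c\ne0$, and put
\[
g(t)=\sum_{j=1}^{2m}\frac{\partial\widetilde P}{\partial Z_j}\,t^j.
\]
At every point this is a polynomial of degree $2m$ with leading coefficient $c$.

\emph{Step 1: every point of $V$ has at most $m$ distinct coordinates.} This is a variant of Riener's proof \cite{Riener} of Timofte's half-degree principle \cite{Timofte}. Let $x\in V$ have the largest possible number $\ell$ of distinct coordinates $y_1,\dots,y_\ell$. Since $x$ minimizes $P$, we have $g'(y_i)=0$ for all $i$, and so $\ell<2m<k$.

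Suppose that $\ell>m$. Replace one copy of each $y_i$ by the roots of $\prod_i(t-y_i)+\eps$. For small $\eps\ne0$ these roots are real, distinct, and different from all the $y_i$. Only the last elementary symmetric function of these $\ell$ coordinates changes. Since $\deg P<2\ell$, the value of $P$ is an affine function of $\eps$. It is non-negative near $\eps=0$ and vanishes there, so it vanishes identically. The new point lies in $V$ and has more than $\ell$ distinct coordinates, a contradiction. Thus Lemma~\ref{lem:count} applies to $V$.

\emph{Step 2: completing the square.} Write $u=(Z_1,\dots,Z_m)$. No monomial of $\widetilde P$ contains two factors of weight greater than $m$. Hence
\[
\widetilde P=c\Bigl(Z_{2m}+\sum_{j=1}^{m-1}\alpha_j(u)Z_{2m-j}\Bigr)+G_0(u),
\]
with $\alpha_j$ of weighted degree at most $j$. Solving for $a_1,\dots,a_{m-1}$ in turn, we find an admissible $f$ such that
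\begin{equation}\label{eq:square}
f(t;u)^2\equiv t^{2m}+\sum_{j=1}^{m-1}\alpha_j(u)t^{2m-j}\equiv g(t)/c
\end{equation}
modulo polynomials of degree at most $m$ in $t$. It follows that
\begin{equation}\label{eq:decomp}
P=c\sum_{i=1}^kf(X_i;p_1,\dots,p_m)^2+G(p_1,\dots,p_m),
\end{equation}
where $G$ has weighted degree at most $2m$.

\emph{Step 3: $V_\lambda\subset\Cu_\lambda$ for almost all $\lambda$.} On $H\times\RR^m$ consider the polynomial
\[
\Phi(\lambda,y)=\widetilde P\bigl(u_1(\lambda,y),\dots,u_{2m}(\lambda,y)\bigr).
\]
Its derivative with respect to $y_i$ is $\lambda_ig'(y_i)$. Its derivatives along $H$ are spanned by the differences $g(y_i)-g(y_j)$.

If $\lambda$ is a composition, then $\Phi(\lambda,\cdot)\ge0$, so $\nabla_y\Phi$ vanishes at each $y\in V_\lambda$. If the full differential $\mathrm{d}\Phi$ is non-zero at such a point, then $\lambda$ is a critical value of the projection of the smooth hypersurface $\{\Phi=0,\ \mathrm{d}\Phi\ne0\}$ to $H$. By Sard's theorem and Remark~\ref{rem:almost}, almost all $\lambda$ are regular values of this projection.

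For these $\lambda$ and all $y\in V_\lambda$ we therefore have $g'(y_i)=0$ for all $i$, and $g(y_1)=\dots=g(y_m)$. That is,
\[
g(t)-g(y_1)=c\,h(t)^2,\qquad\text{where }h(t)=\prod_{i=1}^m(t-y_i).
\]
By \eqref{eq:square}, $(f-h)(f+h)$ has degree at most $m$. So $f-h$ is constant, and $y\in\Cu_\lambda$.

\emph{Step 4: the case $G\ne0$.} Let $y\in V_\lambda\cap\Cu_\lambda$. As functions of $y$, both $P$ and the sum of squares in \eqref{eq:decomp} vanish at this point together with their gradients. The map $y\mapsto u(\lambda,y)$ has non-zero Jacobian on $\Omega$. Hence $G$ and $\nabla G$ vanish at $u(\lambda,y)$.

Let $q$ be the product of the distinct irreducible factors of $G$ over $\CC$ which occur more than once. Since $q^2$ divides $G$, the weighted degree of $q$ is at most $m$. The common zeros of $G$ and $\nabla G$ lie in $\{q=0\}\cup Z$, where $Z$ is the singular locus of the reduced hypersurface $\{G=0\}$. We have $\dim Z\le m-2$.

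By Step 3 and Lemma~\ref{lem:generic}(b), for almost all $\lambda$ every point of $V_\lambda$ is an isolated complex solution of
\[
E_1=\dots=E_{m-1}=q(u(\lambda,y))=0.
\]
These equations have degrees at most $1,2,\dots,m$, so $\card(V_\lambda)\le m!$. Lemma~\ref{lem:count} gives
\[
b(V/\Sy_k)\le\binom{k-1}{m-1}+O(k^{m-2}).
\]
This proves Parts A and C when $G\ne0$.

\emph{Step 5: the case $G=0$.} By \eqref{eq:decomp}, Step 3 and Lemma~\ref{lem:generic}(a), for almost all $\lambda$ the set $V_\lambda$ is the smooth curve $\Cu_\lambda(\RR)$. For large $R$, each circle contributes $2$ to $b_c(V_\lambda^R)$. By (T3) each arc is cut down to an interval, which contributes at most $1$. Lemmas~\ref{lem:count} and~\ref{lem:curve} give
\[
b(V/\Sy_k)\le(m-1)\binom{k-1}{m-1}+O(k^{m-2}),
\]
which is Part A. If $V$ is finite, then these smooth real curves are empty, and $b(V/\Sy_k)=O(k^{m-2})$. This proves Part C.
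\end{proof}

\begin{proof}[Proof of Part B]
For $m=2$ use Example~\ref{ex:grid}. For $m\ge3$ and $k>2m$, take $f$ from Proposition~\ref{prop:many} and put
\[
P=\sum_{i=1}^kf(X_i;p_1,\dots,p_m)^2.
\]
This polynomial is symmetric and non-negative, of degree at most $2m$. The coordinates of any zero of $P$ are roots of one monic polynomial of degree $m$. So Lemma~\ref{lem:count} applies, and $V_\lambda=\Cu_\lambda(\RR)$. For almost all $\lambda$ this curve is bounded, so that $V_\lambda^R=V_\lambda$, and it has at least $\lfloor m/2\rfloor\,m!/2$ arcs. Each arc contributes $1$ to $b_c(V_\lambda)$. Part B now follows from Lemma~\ref{lem:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

If $s<n$, then $\sigma<2$ and Example~\ref{ex:grid} suffices. Otherwise put $\nu=\lfloor s/n\rfloor$, so that $\nu\ge\sigma/3$. We take $S$ to be a product of sets, one for each block, using at most $\nu n_a$ polynomials in block $a$. We give two constructions for a block, and write $k$ for $k_a$.

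The first construction refines one in \cite{BR17}. The set $\Pi_a\subset\RR^{n_a}$ has non-empty interior. So it contains a product of finite sets whose $j$-th factor has $\nu\lfloor d/j\rfloor$ elements. Membership of $p_j$ in this factor is a disjunction of $\nu$ symmetric equations of degree at most $d$. The orbit space of the preimage of the product has at least $(\nu d/2)^{n_a}/n_a!$ components. If $k\le d$, this is at least $(\nu/4)^kM(k,d)$, since $M(k,d)\le(2d)^k/k!$. If $k>d$, it is at least $(\nu/2)^d$.

For the second construction let $k>d$. Put $\rho(t)=\prod_{j=1}^m(t-j)$ and
\[
Q=(Q_0,\dots,Q_{d-m}),\qquad Q_j=\sum_{i=1}^kX_i^j\rho(X_i).
\]
Since $m\le d-m$, the polynomial $\sum_i\rho(X_i)^2$ is a linear combination of the $Q_j$. Choose $\eps>0$ so that the roots of $\rho$ lie in different components of $\{\rho^2<\eps\}$.

Put the last $k-d$ coordinates at roots of $\rho$, where they contribute nothing to $Q$. As a function of the first $d$ coordinates, $Q$ is a submersion wherever these are distinct, because a non-constant polynomial of degree at most $d$ has fewer than $d$ critical points. So the image of $\{\sum_{i\le d}\rho(x_i)^2<\eps\}$ has non-empty interior. It therefore contains a product $A$ of $d-m+1$ sets with $\nu$ elements each.

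The set $Q^{-1}(A)\subset\RR^k$ is defined by a closed formula in $\nu(d-m+1)\le\nu d$ symmetric polynomials of degree at most $d$. On this set $\sum_i\rho(x_i)^2<\eps$, so the number of coordinates in each component of $\{\rho^2<\eps\}$ is locally constant. The different distributions of the last $k-d$ coordinates among the roots thus give at least $\nu^{d-m+1}M(k-d,d)$ components of the orbit space. Finally,
\[
M(k,d)\le M(k-d,d)\,M(d,d)\le4^dM(k-d,d).
\]
Using the better of the two constructions in each block proves the theorem.\qed

\section{Conclusions and open problems}\label{sec:open}

We have determined the largest possible sum of the equivariant Betti numbers of a symmetric real variety up to a factor $C^n$, for all $\kk$ and $d$. For non-negative polynomials and one large block we have determined it up to a factor of $4$. Two questions remain open.

The first is the exact leading coefficient in Theorem~\ref{thm:constant} for infinite zero sets. Our proof reduces this to a question about the average topology of the real curves $\Cu_\lambda(\RR)$ as $\lambda$ varies.

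The second is the joint order of growth in $s$ and $k$ for semi-algebraic sets of fixed degree $d\ge6$. By Theorems~\ref{thm:sa} and~\ref{thm:lower} it lies between $s^d+s^{d-m+1}k^{m-1}$ and $s^d+s^{d-1}k^{m-1}$. We do not claim that either of these is the true order.

\begin{thebibliography}{99}

\bibitem{ABDR} J.~Acevedo, G.~Blekherman, S.~Debus and C.~Riener, \emph{The wonderful geometry of the Vandermonde map}, arXiv:2303.09512.

\bibitem{Arnold} V.~I. Arnold, \emph{Hyperbolic polynomials and Vandermonde mappings}, Funct. Anal. Appl. 20 (1986), 125--127.

\bibitem{BPR05} S.~Basu, R.~Pollack and M.-F. Roy, \emph{On the Betti numbers of sign conditions}, Proc. Amer. Math. Soc. 133 (2005), 965--974.

\bibitem{BPRbook} S.~Basu, R.~Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BR17} S.~Basu and C.~Riener, \emph{Bounding the equivariant Betti numbers of symmetric semi-algebraic sets}, Adv. Math. 305 (2017), 803--855; arXiv:1312.6582.

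\bibitem{BR18} S.~Basu and C.~Riener, \emph{On the equivariant Betti numbers of symmetric definable sets: vanishing, bounds and algorithms}, Selecta Math. (N.S.) 24 (2018), 3241--3281; arXiv:1610.04946.

\bibitem{FLSSV} J.-C. Faug\`ere, G.~Labahn, M.~Safey El Din, \'E.~Schost and T.~X. Vu, \emph{Computing critical points for invariant algebraic systems}, arXiv:2009.00847.

\bibitem{GV} A.~Gabrielov and N.~Vorobjov, \emph{Approximation of definable sets by compact families, and upper bounds on homotopy and homology}, J. London Math. Soc. 80 (2009), 35--54; arXiv:0710.3028.

\bibitem{GVZ} A.~Gabrielov, N.~Vorobjov and T.~Zell, \emph{Betti numbers of semialgebraic and sub-Pfaffian sets}, J. London Math. Soc. 69 (2004), 27--43.

\bibitem{Givental} A.~B. Givental, \emph{Moments of random variables and the equivariant Morse lemma}, Russian Math. Surveys 42 (1987), no.~2, 275--276.

\bibitem{Kostov} V.~P. Kostov, \emph{On the geometric properties of Vandermonde's mapping and on the problem of moments}, Proc. Roy. Soc. Edinburgh Sect. A 112 (1989), 203--211.

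\bibitem{LS} A.~Lien and R.~Schabert, \emph{Shellable slices of hyperbolic polynomials and the degree principle}, arXiv:2402.05702.

\bibitem{Meg} I.~Meguerditchian, \emph{A theorem on the escape from the space of hyperbolic polynomials}, Math. Z. 211 (1992), 449--460.

\bibitem{Milnor} J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{OP} I.~G. Petrovski{\u\i} and O.~A. Ole{\u\i}nik, \emph{On the topology of real algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949), 389--402.

\bibitem{Riener} C.~Riener, \emph{On the degree and half-degree principle for symmetric polynomials}, J. Pure Appl. Algebra 216 (2012), 850--856.

\bibitem{RV} C.~Riener and T.~X. Vu, \emph{Symbolic computation with symmetric polynomials in real algebraic geometry}, arXiv:2507.23728.

\bibitem{Thom} R.~Thom, \emph{Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 255--265.

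\bibitem{Timofte} V.~Timofte, \emph{On the positivity of symmetric polynomial functions. Part I: General results}, J. Math. Anal. Appl. 284 (2003), 174--190.

\end{thebibliography}

\end{document}
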